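\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\lift}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Homological Pisot Substitutions on a Graph]
{Homological Pisot Substitutions on a Graph with Three Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barge, Bruin, Jones and Sadun
that homological Pisot substitutions without pure discrete spectrum
exist in every degree. One explicit formula serves for all degrees
$d$, with dilatation the leading root of $x^d-9x^{d-1}-6$. The
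cohomology is read off from a closed walk of nine steps in a graph with
three vertices, and the spectral statement follows from the occurrence
of two words of length two.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Pisot Conjecture proposes that arithmetic conditions on the matrix
of a substitution force its tiling flow to have pure discrete spectrum;
the survey \cite{ABBLS} describes its many forms. One of the usual
conditions, irreducibility of the characteristic polynomial, depends on
the alphabet used to describe the tilings. Barge, Bruin, Jones and
Sadun \cite{BBJS} studied a topological replacement for it.

\begin{definition}[Homological Pisot Substitution]
A primitive substitution $\phi$ with tiling space $\Omega_\phi$ is
\emph{homological Pisot of degree $d$} when its dilatation is a Pisot
number of degree $d$ and $\dim \check H^1(\Omega_\phi,\Q)=d$.
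\end{definition}

They found that this condition does not force pure discrete spectrum,
whatever the degree \cite[Theorem 1]{BBJS}. Our purpose is to give a
simpler proof of their theorem, in the following explicit form.

\begin{theorem}\label{main}
For every $d\ge1$ there is a homological Pisot substitution of degree
$d$ whose tiling flow fails to have pure discrete spectrum. It can be
taken to be aperiodic, to have $3(d+1)$ letters, and to have as its
dilatation the leading root of
\[
p(x)=x^d-9x^{d-1}-6 .
\]
\end{theorem}

\subsection*{The Earlier Proof}
The only previous proof that we know is the original one. For general
$d$ it starts from a primitive Pisot matrix of odd determinant, passes
to a power that is the identity modulo $2$ and has small secondary
eigenvalues, and multiplies by $3$. The result is realized by a
substitution built from padding words subject to parity conditions, and
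this is lifted to a triple cover. The cohomology is found by bounding
the rank of a $3d\times 3d$ block matrix and applying the exact
sequence of Barge and Diamond \cite{BD}. The spectral conclusion comes
from the coincidence rank, and so from the theory of the maximal
equicontinuous factor.

We keep the triple cover and simplify the rest in three ways.
\begin{enumerate}
\item No matrix has to be chosen or realized. The degree is raised by a
chain of letters $c_1\mapsto c_2\mapsto\cdots$ that does nothing except
delay the appearance of one fixed word.
\item The letters are the edges of a graph, and the cohomology is
computed on the cycles of that graph. Only two loops need attention,
and both are sent, apart from one delaying letter, to the same evenly
distributed closed walk.
\item The word $aa$ has one lift that stays on its sheet and another
that changes sheets. The first controls all eigenfunctions, and the
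second exhibits a function outside their closed span. We need neither
the coincidence rank nor the continuity of eigenfunctions.
\end{enumerate}

Several ingredients are borrowed. From \cite{BBJS} come the idea of a
triple cover governed by two transpositions, the word $ababaaaba$, and
the use of a cube as a word that acts trivially on the sheets. The
chain of letters is patterned on the $\beta$-substitutions (see
\cite{Bbeta}), and the location of the roots of $p$ is Perron's
classical criterion. Lemma~\ref{inverse} is a case of the inverse limit
theorem of Anderson and Putnam \cite{AP}. The argument of
Section~\ref{sec:spectrum} adapts Host's condition on eigenvalues
\cite{Host} and Solomyak's necessary condition for pure discrete
spectrum \cite{So1}. We prove what we need of these. Finite covers of
tiling spaces have recently been studied in general by G\"ahler, Liu
and Sadun \cite{GLS}, who show among other things that a regular cover
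of the Fibonacci space has pure discrete spectrum exactly when its deck
group is abelian.

The examples in \cite{BBJS} are presented as having coincidence rank
$3$. That is not part of the statement of their theorem, and we do not
compute the rank of ours. For the Coincidence Rank Conjecture, which
their examples prompted, see \cite{BBJS,Bcr}.

\subsection*{Organization of the paper}
Section~\ref{sec:background} lists the general facts that we assume.
The substitutions are defined in Section~\ref{sec:graph}. We treat
their spectrum in Section~\ref{sec:spectrum} and their cohomology in
Section~\ref{sec:cohomology}, which completes the proof of
Theorem~\ref{main}. Section~\ref{sec:examples} writes out the first two
cases.

\section{Background}\label{sec:background}

Let $\phi$ be a substitution with abelianization $\bA$, so that $\bA$
sends each letter $e$ to the formal sum of the letters of $\phi(e)$.
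Suppose that $\phi$ is \emph{primitive}: for some $n$, every word
$\phi^n(e)$ contains every letter. The \emph{dilatation} $\lambda$,
which we assume exceeds $1$, is the Perron--Frobenius eigenvalue of
$\bA$. It is the only number for which the letters can be given
positive lengths with $|\phi(e)|=\lambda|e|$ for all $e$. It is a
\emph{Pisot number} if its other conjugates have modulus less than $1$.

The \emph{tiling space} $\Omega=\Omega_\phi$ consists of the tilings of
the line by labeled intervals of these lengths in which every finite
block of labels occurs in some $\phi^n(e)$. Two tilings \emph{agree} on
an interval if the tiles meeting its interior are the same in both, and
they are close if they agree on a long interval $[-R,R]$ after a small
translation. The \emph{tiling flow} is $\bT\mapsto\bT-t$. Stretching by
$\lambda$ and subdividing according to $\phi$ defines a continuous map
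$\Phi:\Omega\to\Omega$ with $\Phi(\bT-t)=\Phi(\bT)-\lambda t$. We use
three standard facts.

\begin{itemize}
\item[(F1)] $\Omega$ is compact and metrizable, and the flow is minimal
and has a unique invariant probability measure $\mu$ \cite{So1}.
\item[(F2)] If $\phi$ is \emph{aperiodic}, meaning that no tiling in
$\Omega$ is periodic, then $\Phi$ is a homeomorphism \cite{Mosse,So2}.
\item[(F3)] The \v Cech cohomology of an inverse limit of compact
Hausdorff spaces is the direct limit of their \v Cech cohomologies
\cite[Chapter X]{ES}.
\end{itemize}

By (F1), nonempty open sets have positive measure. Also
$\Phi_*\mu=\mu$, since $\Phi_*\mu$ is invariant under the flow. An
\emph{eigenfunction} is a nonzero $h\in L^2(\mu)$ that every
translation multiplies by a scalar. By ergodicity, $|h|$ is almost
everywhere constant. The flow has \emph{pure discrete spectrum} if the
eigenfunctions span a dense subspace of $L^2(\mu)$.

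\section{Substitutions on a Graph}\label{sec:graph}

Fix $d\ge1$. Take the alphabet $\B=\{a,b,c_1,\ldots,c_{d-1}\}$, and let
$c_d$ be an abbreviation for the word $ababab$. (When $d=1$ the only
letters are $a$ and $b$.) Define a substitution $\sigma$ on $\B$ by
\begin{equation}\label{sigma}
\begin{aligned}
\sigma(a)&=aba\;c_1\;baaaba,\\
\sigma(b)&=aba\;c_1\;ababaa,\\
\sigma(c_j)&=c_{j+1}\qquad(1\le j<d).
\end{aligned}
\end{equation}
Let the letters permute $\Z/3$ by
\[
i\cdot a=-i,\qquad i\cdot b=1-i,\qquad i\cdot c_j=i,
\]
and let words act one letter at a time, from left to right.

Let $\Gamma$ be the directed graph with vertex set $\Z/3$ and with an
edge $x_i$ from $i$ to $i\cdot x$ for each $x\in\B$ and $i\in\Z/3$. We
call $i$ the \emph{sheet} of $x_i$, and we write $c_{j,i}$ for
$(c_j)_i$. Apart from the loops $c_{j,i}$, the graph is
\[
a_0\circlearrowright\ \mathbf{0}\quad
\overset{\textstyle b_0}{\underset{\textstyle b_1}{\rightleftarrows}}
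\quad\mathbf{1}\quad
\overset{\textstyle a_1}{\underset{\textstyle a_2}{\rightleftarrows}}
\quad\mathbf{2}\ \circlearrowleft b_2 .
\]
A word $w$ in $\B$ spells exactly one path $\lift{w}_i$ that starts at
$i$, its \emph{lift}. Since letters act by permutations, \emph{at every
position the three lifts of a word lie on three different sheets}.

The substitution of Theorem~\ref{main} has the $3(d+1)$ edges of
$\Gamma$ as its letters, and is given by
\[
\phi(x_i)=\lift{\sigma(x)}_i .
\]
Write $c_{d,i}$ for the path $\lift{c_d}_i$. The only lifts that we
need to compute are
\begin{equation}\label{walks}
\begin{aligned}
c_{d,i}&=a_i\,b_{-i}\,a_{i+1}\,b_{-i-1}\,a_{i+2}\,b_{-i-2},\\
\phi(a_0)&=a_0b_0a_1\;c_{1,2}\;b_2a_2a_1a_2b_1a_0,\\
\phi(b_2)&=a_2b_1a_0\;c_{1,0}\;a_0b_0a_1b_2a_2a_1.
\end{aligned}
\end{equation}
The first is a closed walk that uses each $a$-edge and each $b$-edge
once. With $c_{1,2}$ and $c_{1,0}$ deleted, the other two are a single
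closed walk read from two starting points. It uses each $a$-edge twice
and each $b$-edge once.

\begin{lemma}\label{lifts}
For all $n\ge0$ we have $\phi^n(x_i)=\lift{\sigma^n(x)}_i$, and this
path has the same initial and terminal vertices as $x_i$. For $n=d$ it
begins and ends with $a$-edges.
\end{lemma}

\begin{proof}
The word $ab$ acts by $i\mapsto i+1$, so $c_d$ acts trivially. Hence
each $\sigma(c_j)$ acts trivially, while $\sigma(a)$ and $\sigma(b)$
act as products of nine transpositions. An odd permutation of three
points is determined by its fixed point, and by \eqref{walks}
$\sigma(a)$ fixes $0$ and $\sigma(b)$ fixes $2$, as $a$ and $b$ do. So
$\sigma(x)$ acts as $x$ does, for every $x\in\B$. It follows that
$\phi(\lift{w}_i)=\lift{\sigma(w)}_i$ for every word $w$, and induction
gives the first statement.

For $n\ge1$ the words $\sigma^n(a)$ and $\sigma^n(b)$ begin and end
with $a$. Therefore so does $\sigma^d(c_j)=\sigma^j(ababab)$.
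\end{proof}

\begin{proposition}\label{pisot}
The substitution $\phi$ is primitive. Its dilatation is the leading
root $\lambda$ of $p$, which is a Pisot number of degree $d$.
\end{proposition}

\begin{proof}
Since $\sigma(a)$ contains $a$, $b$ and $c_1$, the word $\sigma^d(a)$
contains $a,b,c_1,\ldots,c_d$. For any edge $e$, the path $\phi^d(e)$
contains an $a$-edge. So $\phi^{2d}(e)$ contains a lift of $c_d$, and
with it $a_0$, $a_1$ and $a_2$. Then $\phi^{3d}(e)$ contains all three
lifts of $\sigma^d(a)$, and hence every edge.

The polynomial $p$ is irreducible by Eisenstein's criterion at $3$. On
the unit circle $|x^d-6|\le7<|9x^{d-1}|$, so by Rouch\'e's theorem $p$
has $d-1$ roots in the open unit disk. As $p(9)<0$, the remaining root
$\lambda$ is real and greater than $9$. Finally, the lengths
\[
|a_i|=|b_i|=1,\qquad |c_{j,i}|=6\lambda^{j-d}
\]
satisfy $|\phi(e)|=\lambda|e|$ for every edge $e$, because
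$|c_{d,i}|=6$ and $9+6\lambda^{1-d}=\lambda$.
\end{proof}

We use these tile lengths from now on. By Lemma~\ref{lifts}, the tiles
of any tiling in $\Omega$ follow a path in $\Gamma$.

\section{The Spectrum}\label{sec:spectrum}

\begin{proposition}\label{spectrum}
The flow on $\Omega$ does not have pure discrete spectrum, and $\phi$
is aperiodic.
\end{proposition}

\begin{proof}
The word $aa$ occurs in $\sigma(a)$, so its lifts $a_0a_0$ and $a_1a_2$
both occur in tilings. For $i=0,1$, let $E_i$ be the set of tilings
that have a tile $a_i$ with midpoint in $[-\frac14,\frac14]$, followed
by a tile $a_{-i}$. This set is compact and has nonempty interior.
Since $\Phi$ preserves $\mu$,
\[
\mu(\Phi^nE_i)\ge\mu(E_i)>0\qquad\text{for all }n\ge0 .
\]
If $\bS\in E_i$, then one and the same interval
$I\supset[-\frac14,\frac14]$ carries a tile $a_i$ in $\bS$ and a tile
$a_{-i}$ in $\bS-1$. So $\lambda^nI$ is tiled by
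$\lift{\sigma^n(a)}_i$ in $\bT=\Phi^n(\bS)$, and by
$\lift{\sigma^n(a)}_{-i}$ in $\bT-\lambda^n=\Phi^n(\bS-1)$. These lifts
are equal if $i=0$, and lie on different sheets throughout if $i=1$.
Let $s(\bT)\in\{0,1,2\}$ be the sheet of the tile of $\bT$ at the
origin (the right-hand tile, if there are two). We have shown:
\begin{itemize}
\item[(a)] if $\bT\in\Phi^nE_0$, then $\bT$ and $\bT-\lambda^n$ agree
on $[-\lambda^n/4,\lambda^n/4]$;
\item[(b)] if $\bT\in\Phi^nE_1$, then $s(\bT-\lambda^n)\ne s(\bT)$.
\end{itemize}

Define operators on $L^2(\mu)$, of norm at most $2$, by
\[
D_nh(\bT)=h(\bT-\lambda^n)-h(\bT).
\]
By (a) and uniform continuity,
\begin{equation}\label{rigid}
\int_{\Phi^nE_0}|D_nh|^2\,d\mu\longrightarrow0
\end{equation}
for every continuous $h$. By density, \eqref{rigid} holds for every
$h\in L^2(\mu)$. If $h$ is an eigenfunction, then $D_nh$ is a multiple
of $h$ and has constant modulus, so the integral in \eqref{rigid} is at
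least $\mu(E_0)\|D_nh\|^2$. Thus $\|D_nh\|\to0$ for every
eigenfunction, and hence for every $h$ in the closed span of the
eigenfunctions. But (b) gives $\|D_ns\|^2\ge\mu(E_1)$ for all $n$, so
$s$ is not in that closed span.

If some tiling were periodic, minimality would make the flow a rotation
of a circle, which has pure discrete spectrum. So $\phi$ is aperiodic.
\end{proof}

\section{The Cohomology}\label{sec:cohomology}

Give each edge of $\Gamma$ the length of the corresponding tile. By
Lemma~\ref{lifts} there is a continuous map $f:\Gamma\to\Gamma$ that
fixes the vertices and stretches each edge $e$ linearly along the path
$\phi(e)$.

\begin{lemma}\label{inverse}
$\Omega$ is homeomorphic to $\varprojlim(\Gamma,f)$.
\end{lemma}

\begin{proof}
Let $\pi(\bT)\in\Gamma$ be the point that records the tile of $\bT$ at
the origin and the position of the origin in it. Then $\pi$ is
continuous and onto, and $\pi\Phi=f\pi$. By Proposition~\ref{spectrum}
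and (F2), $\bT\mapsto(\pi\Phi^{-n}\bT)_{n\ge0}$ is a continuous map from
$\Omega$ to the inverse limit. It is onto, because for any point
$(z_n)$ of the inverse limit the sets $\Phi^n(\pi^{-1}(z_n))$ are
nonempty, compact and nested.

Exactly one $a$-edge enters each vertex of $\Gamma$ and exactly one
leaves it. So, by Lemma~\ref{lifts}, if $t$ is an endpoint of a tile of
$\bS$, then the vertex $\pi(\bS-t)$ determines the two tiles of
$\Phi^d(\bS)$ that meet at $\lambda^dt$, and both have length $1$.
Hence $\pi(\bS)$ determines $\Phi^d(\bS)$ on $[-1,1]$. It follows that
$\pi\Phi^{-n-d}\bT$ determines $\bT$ on $[-\lambda^n,\lambda^n]$, so our
map is one-to-one. By compactness it is a homeomorphism.
\end{proof}

\begin{proposition}\label{cohomology}
$\dim\check H^1(\Omega,\Q)=d$.
\end{proposition}

\begin{proof}
The map $f$ acts by $\bA$ on rational $1$-chains of $\Gamma$. Let $Z$
be the space of cycles, which is dual to $H^1(\Gamma,\Q)$. By
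Lemma~\ref{inverse} and (F3), the dimension that we want equals
$\dim\bA^nZ$ for all large $n$.

For $x\in\B$ put $\hat x=x_0+x_1+x_2$. These $d+1$ cycles form a basis
of a subspace $W\subset Z$. The chain $\bA\hat x$ is the sum of the
three lifts of $\sigma(x)$, so it is the sum of $\hat y$ over the
letters $y$ of $\sigma(x)$. Thus $\bA W\subset W$, and
$\bA\hat a=\bA\hat b$, so $0$ is an eigenvalue of $\bA|_W$. So is
$\lambda$, since length is a nonzero linear functional on $W$ that
$\bA$ multiplies by $\lambda$. The characteristic polynomial of
$\bA|_W$ is rational of degree $d+1$, and must therefore be $x\,p(x)$.
Hence $\dim\bA^nW=d$ for all $n\ge1$.

It remains to show that $\bA^dZ\subset W$, since then
$\bA^{n+d}W\subset\bA^{n+d}Z\subset\bA^nW$. In any cycle, $a_1$ and
$a_2$ have equal coefficients, and so do $b_0$ and $b_1$. Thus $Z$ is
spanned by $W$ and the loops $a_0$, $b_2$ and $c_{j,i}$. Regarding
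paths as chains, we see from \eqref{walks} that
\begin{gather*}
\bA a_0=2\hat a+\hat b+c_{1,2},\qquad
\bA b_2=2\hat a+\hat b+c_{1,0},\\
\bA c_{j,i}=c_{j+1,i}\quad(j<d),\qquad
c_{d,i}=\hat a+\hat b .
\end{gather*}
So each of these loops is carried into $W$ in at most $d$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{pisot} and~\ref{cohomology}, $\phi$ is homological
Pisot of degree $d$, with the stated dilatation. By
Proposition~\ref{spectrum} it is aperiodic and its tiling flow does not
have pure discrete spectrum.
\end{proof}

\section{Examples}\label{sec:examples}

The proof is complete, but the reader may like to see $\phi$ in full.
In every degree,
\[
\begin{array}{rclcrcl}
\phi(a_0)&=&a_0b_0a_1\,c_{1,2}\,b_2a_2a_1a_2b_1a_0,&&
\phi(b_0)&=&a_0b_0a_1\,c_{1,2}\,a_2b_1a_0b_0a_1a_2,\\
\phi(a_1)&=&a_1b_2a_2\,c_{1,1}\,b_1a_0a_0a_0b_0a_1,&&
\phi(b_1)&=&a_1b_2a_2\,c_{1,1}\,a_1b_2a_2b_1a_0a_0,\\
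\phi(a_2)&=&a_2b_1a_0\,c_{1,0}\,b_0a_1a_2a_1b_2a_2,&&
\phi(b_2)&=&a_2b_1a_0\,c_{1,0}\,a_0b_0a_1b_2a_2a_1,
\end{array}
\]
and $\phi(c_{j,i})=c_{j+1,i}$ for $j<d$, where
\[
c_{d,0}=a_0b_0a_1b_2a_2b_1,\quad
c_{d,1}=a_1b_2a_2b_1a_0b_0,\quad
c_{d,2}=a_2b_1a_0b_0a_1b_2 .
\]

\smallskip
\noindent\textbf{Example 1: $d=1$}
\smallskip

Each $c_{1,i}$ is one of the three words just displayed, so $\phi$ has
six letters and constant length $15$. The eigenvalues of $\bA$ are
$15,0,0,0$ on $Z$, and $1,1$ on the quotient by $Z$, since $f$ fixes
the vertices.

\smallskip
\noindent\textbf{Example 2: $d=2$}
\smallskip

Now the $c_{1,i}$ are three further letters, and $\phi$ sends them to
the three words above. The dilatation is
$\lambda=(9+\sqrt{105})/2\approx9.62$, and the new tiles have length
$\lambda-9$. The nonzero eigenvalues of $\bA$ on $Z$ are $\lambda$ and
its conjugate $9-\lambda\approx-0.62$.

\end{document}
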